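# Graphs of Operators and Integrable Systems That Do Not Reduce to Two Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The commuting pair of operators that defines Leznov's $UV$ manifold is replaced by a family of operators in involution only along the edges of a graph. Every determined system of this kind, together with its determined zero-curvature extensions, is solved in closed form, and its smooth Cauchy problem is reduced to ordinary differential equations. For every dimension $N\ge3$ and every graded Lie algebra, the class contains systems that are neither families of lower-dimensional systems nor products of independent ones.

## 1. Introduction

Two-dimensional Toda systems are solved by the Gauss decomposition of a product
$$K=M(x)N(y) \tag{1}$$
of group-valued functions of one variable [2]. Leznov [1] carried this over to $2n$ variables. He replaced the two derivatives by commuting vector fields $D,\bar D$ tangent to complementary coordinate subspaces. Their commutativity is itself a nonlinear system, the $uv$ system, which he solved by an implicit relation $Q(\phi;y)=P(\phi;\bar y)$; see also [3].

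The theorem of Frobenius limits what is gained in this way. Two independent commuting fields in $N$ variables have $N-2$ common first integrals. In coordinates that include these integrals, the Toda equations of [1] become the two-dimensional ones with parameters. The more recent deformations of Lou, Hao and Jia [4] also rest on a commuting pair, as Casati and Zhang proved [5].

Other approaches have different limits. Flatness in all directions [6] gives overdetermined systems, and the examples in three variables in the superposition theory of Anderson, Fels and Vassiliou [7] are also overdetermined. Further constructions lead back to linear partial differential equations [8] or reach only part of the solutions [9]. Steps towards a multidimensional method of Darboux were taken in [10], but Ferapontov and Moss [11] describe that theory as still to be constructed.

Our starting point is that a formula such as (1) involves only two operators at a time. We therefore take many operators and put only selected pairs in involution. The remaining brackets are free to generate the whole space.

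**Theorem.** *Suppose that the system (2) below, attached to any finite graph, is determined, and that it remains determined when the zero-curvature equations (3) are added. Then:*

1. *All smooth local solutions are given by formulas (7)–(9), which contain arbitrary functions of $N-1$ variables and no quadratures.*
2. *The smooth Cauchy problem on any noncharacteristic hyperplane has a unique local solution, obtained from ordinary differential equations on that hyperplane. For small compactly supported perturbations of constant data, (2) has a global solution.*

*For every $N\ge3$ and every finite-dimensional $\mathbb Z$-graded Lie algebra, the class contains a system in $N$ variables that has no parameters and does not split, in the sense of Section 2.*

The systems of [1] come from the graph with one edge. The implicit relation and the factorization used on each edge are taken from [1,2]. What is new is their gluing over a graph, with the resulting completeness and irreducibility statements.

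Section 2 introduces the equations and proves that they do not split. Section 3 solves them. Section 4 gives examples, including Toda and Liouville systems, and completes the proof of the theorem. Section 5 lists limitations and open questions.

## 2. The main equations

Let $V=\mathbb R^N$. Unless stated otherwise, functions are smooth germs at the origin. Fix a finite graph without loops, with vertices $a,b,\dots$ and oriented edges $e=(a,b)$.

To each vertex attach a subspace $L_a\subset V$ and a nonzero vector $d_a\in L_a$, no two of these vectors being proportional. The unknowns are vector fields $D_a$ with values near $d_a$ such that
$$D_a(x)\in L_a,\qquad [D_a,D_b]=\mu_eD_a+\mu'_eD_b\quad\text{for each edge }e=(a,b), \tag{2}$$
with some functions $\mu_e,\mu'_e$. Only the directions of the fields matter. We fix linear forms with $\lambda_a(d_a)=1$ and require $\lambda_a(D_a)=1$. The bracket automatically lies in $L_e=L_a+L_b$, so an edge contributes $\dim L_e-2$ equations.

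Next attach finite-dimensional Lie algebras $\mathfrak h_a$ to the vertices and $\mathfrak g_e$ to the edges, with a homomorphism $\mathfrak h_a\to\mathfrak g_e$ whenever $a\in e$. We omit these homomorphisms from the notation. For functions $A_a$ with values in $\mathfrak h_a$ we impose
$$D_aA_b-D_bA_a+[A_a,A_b]=\mu_eA_a+\mu'_eA_b\quad\text{in }\mathfrak g_e. \tag{3}$$
With $\nabla_a=D_a+A_a$, this reads $[\nabla_a,\nabla_b]=\mu_e\nabla_a+\mu'_e\nabla_b$. Multiplying $D_a$ and $A_a$ by a common nonvanishing function preserves the equations, so the choice of $\lambda_a$ is immaterial.

Put
$$W_a=V/\langle d_a\rangle\supset T_a=L_a/\langle d_a\rangle,\qquad W_e=V/\langle d_a,d_b\rangle\supset T_e=L_e/\langle d_a,d_b\rangle .$$
We identify $W_a$ with $\ker\lambda_a$ and omit the projections $V\to W_a\to W_e$. The rule $(\tau_a)\mapsto(\tau_b-\tau_a)_{e=(a,b)}$ defines two linear maps
$$\delta:\bigoplus_aT_a\to\bigoplus_eT_e,\qquad \delta':\bigoplus_a\mathfrak h_a\to\bigoplus_e\mathfrak g_e .$$
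They are coboundary maps of sheaves on a graph; compare [12].

A system is *determined* if its principal symbol is a square matrix whose determinant, the characteristic determinant, is not identically zero.

**Proposition 1.** *System (2) is determined at $D_a=d_a$ if and only if $\delta$ is bijective. In that case (2), (3) is determined if and only if $\delta'$ is bijective. Its characteristic determinant is then a nonzero multiple of*
$$\prod_a\xi(D_a)^{n_a+n'_a},\qquad n_a=\sum_{e\ni a}\dim T_e-\dim T_a,\qquad n'_a=\sum_{e\ni a}\dim\mathfrak g_e-\dim\mathfrak h_a. \tag{4}$$

*Proof.* Write $\xi_a=\xi(d_a)$ for a covector $\xi$. When all $\xi_a\ne0$, the symbol of (2) sends variations $\epsilon_a\in T_a$ to
$$\xi_a\epsilon_b-\xi_b\epsilon_a=\xi_a\xi_b\left(\frac{\epsilon_b}{\xi_b}-\frac{\epsilon_a}{\xi_a}\right)\in T_e .$$
It is therefore $\delta$ multiplied on both sides by invertible diagonal matrices. In the square case its determinant is $\det\delta\prod_a\xi_a^{n_a}$.

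Since (2) does not contain $A$, the full symbol is block triangular. Its second diagonal block has the same form with $\delta'$ in place of $\delta$. Bijectivity of $\delta$ is an open condition on the $d_a$, so the calculation also applies at nearby values. ∎

From now on $\delta$ and $\delta'$ are bijective.

There are two evident ways in which a system can be multidimensional only in appearance.

First, it may contain no derivatives with respect to one coordinate $\zeta$, in coordinates that are allowed to depend on the solution. The characteristic determinant is then unchanged by $\xi\mapsto\xi+d\zeta$, so $D_a\zeta=0$ for every field present in (4). We call any function with this property and with $d\zeta\ne0$ a *parameter*. On a $UV$ manifold there are always $N-2$ independent parameters.

Second, it may consist of unrelated systems acting in different directions. We say that it *splits* near an analytic solution if it is equivalent there to the union of two determined analytic systems, for separate unknowns $s'$ and $s''$, whose characteristic determinants have positive degree. An equivalence is a pair of analytic differential substitutions of any finite order that keep the independent variables, carry each system into differential consequences of the other, and are mutually inverse modulo the equations. Nearness of solutions refers to their jets of sufficiently high order at the origin.

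**Proposition 2.** *Let the graph be connected, and let $n_a>0$, $\dim L_a\ge2$ and $\dim L_e\ge3$ for all $a$ and $e$. Then (2), (3) does not split near any analytic solution.*

*Proof.* Take the $d_a$ to be the values of the given solution at the origin. By the Cauchy–Kovalevskaya theorem, small changes of the Cauchy data on a noncharacteristic hyperplane give nearby solutions. By the same theorem, every nearby solution of (2) can be completed by a nearby $A$.

We use three standard facts about linear analytic systems [13, Chapter 2]. The characteristic variety depends only on the $\mathcal D$-module that the system presents. The variety of a direct sum is the union of the varieties. For a determined system it is the complex zero set of the characteristic determinant.

Suppose that the system splits. Linearizing the equivalence gives an isomorphism of modules. Hence, for all nearby pairs $(s',s'')$, the characteristic varieties of the two factors satisfy
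$$\Sigma'(s')\cup\Sigma''(s'')=\bigcup_a\Sigma_a,\qquad \Sigma_a=\{(x,\xi):\xi(D_a(x))=0\}. \tag{5}$$
The $\Sigma_a$ are distinct irreducible hypersurfaces, so each set on the left is a nonempty union of some of them. The label $a$ can be read off from the component itself, because $D_a(0)$ is close to $d_a$. Say that $a$ *occurs in* $s'$ if $\Sigma'(s')$ has a component labelled $a$. In that case $D_a$ is determined by $s'$, whatever $s''$ is. The same applies with $s'$ and $s''$ exchanged.

In each pair, $a$ occurs in at least one member. Therefore it occurs in every $s'$ or in every $s''$. If it occurs in every $s'$, it occurs in no $s''$. Otherwise $D_a$ would be the same for all nearby solutions, whereas $D_a(0)$ can be varied because $\dim L_a\ge2$. The symmetric statement also holds.

The vertices thus fall into two nonempty classes. By connectedness, some edge has ends $a,b$ such that $D_a$ depends only on $s'$ and $D_b$ only on $s''$. For any two nearby solutions $D$ and $\tilde D$, the fields $D_a$ and $\tilde D_b$ then belong to a common solution, and so are in involution.

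The fields $\tilde D(\kappa x)$ also solve (2) for $\kappa$ near $1$. Consequently, at the origin,
$$\big(\kappa\,\partial_{D_a}\tilde D_b-\partial_{\tilde D_b}D_a\big)\wedge D_a\wedge\tilde D_b=0 .$$
The coefficient of $\kappa$ gives
$$\partial_X\tilde D_b(0)\wedge X\wedge\tilde D_b(0)=0 \tag{6}$$
for $X=D_a(0)$. These vectors fill an open subset of $L_a\cap\{\lambda_a=1\}$, and (6) is a homogeneous polynomial condition on $X$. So it holds for all $X\in L_a$.

Choose $X\in L_a$ proportional to no $d_c$ and such that $L_b\not\subset\langle X,d_b\rangle$. The last condition is automatic if $\dim L_b\ge3$. If $\dim L_b=2$, take $X\notin L_b$, which is possible because $\dim L_e\ge3$.

There is a hyperplane containing $X$ and none of the $d_c$, and it is noncharacteristic by (4). Take $Y\in L_b\cap\ker\lambda_b$ outside $\langle X,d_b\rangle$, and a linear form $\ell$ with $\ell(X)=1$. Add $\eta\,\ell(x)Y$, with $\eta\neq0$ small, to the Cauchy data of $D_b$ in the given solution. This changes the left side of (6) by $\eta\,Y\wedge X\wedge d_b\ne0$, a contradiction. ∎

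## 3. General solution and the Cauchy problem

We begin with the operators.

**Proposition 3.** *For each vertex $a$ and each edge $e\ni a$, take an arbitrary germ $f_{ae}:W_a\to T_e$ that vanishes at the origin together with its differential. The equations*
$$\tau_a+f_{ae}(x+\tau_a)=\tau_b+f_{be}(x+\tau_b)\quad\text{in }T_e,\qquad e=(a,b), \tag{7}$$
*determine unique germs $\tau_a(x)\in T_a$ with $\tau_a(0)=0$. The fields*
$$D_a=d_a-\big(1+d\tau_a|_{T_a}\big)^{-1}d\tau_a(d_a) \tag{8}$$
*solve (2), and every solution with $D_a(0)=d_a$ has this form. The components of $w_a=x+\tau_a\in W_a$ are $N-1$ independent first integrals of $D_a$.*

The condition $D_a(0)=d_a$ loses nothing, since the $d_a$ may be taken to be the values of the solution.

*Proof.* The linearization of (7) in $\tau$ at the origin is $\delta$. The implicit function theorem gives the $\tau_a$, and $d\tau_a(0)=0$. Thus $w_a$ is a submersion. Formula (8) says precisely that $D_a\in L_a$, $\lambda_a(D_a)=1$ and $D_aw_a=0$.

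By (7), the map
$$z_e=w_a+f_{ae}(w_a)=w_b+f_{be}(w_b):V\to W_e$$
is well defined. Its differential at the origin is the projection, so its fibres are surfaces. Both $D_a$ and $D_b$ are tangent to them, which proves (2).

Conversely, take a solution. Let $w_a(x)$ be the point where the trajectory of $D_a$ through $x$ meets $\ker\lambda_a$. The trajectory stays in $x+L_a$, so $\tau_a=w_a-x$ lies in $T_a$.

For each edge choose a linear complement $P_e\cong W_e$ of $\langle d_a,d_b\rangle$. By the Frobenius theorem, $D_a$ and $D_b$ are tangent to a foliation by surfaces. Let $z_e(x)$ be the point where the leaf through $x$ meets $P_e$. The leaf stays in $x+L_e$, so $z_e-x\in T_e$.

Since $D_az_e=0$, the function $z_e$ depends only on $w_a$. Hence $z_e=w_a+f_{ae}(w_a)$, with $f_{ae}$ taking values in $T_e$. The differentials of $w_a$ and $z_e$ at the origin are the projections, so $f_{ae}(0)=0$ and $df_{ae}(0)=0$. Equating the two expressions for $z_e$ gives (7). ∎

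Now let $H_a$ and $G_e$ be the simply connected groups of $\mathfrak h_a$ and $\mathfrak g_e$. We use matrix notation and omit the homomorphisms $H_a\to G_e$.

**Proposition 4.** *Fix a solution of (2) with its integrals $w_a$. Take arbitrary germs $F_{ae}:W_a\to G_e$ with $F_{ae}(0)=1$. The first of the relations*
$$h_aF_{ae}(w_a)=h_bF_{be}(w_b)\quad(e=(a,b)),\qquad A_a=-(D_ah_a)h_a^{-1} \tag{9}$$
*determines unique germs $h_a(x)\in H_a$ with $h_a(0)=1$. The second gives a solution of (3), and every solution has this form.*

*Proof.* The map
$$\prod_aH_a\to\prod_eG_e,\qquad (h_a)\mapsto(h_a^{-1}h_b)_{e=(a,b)} \tag{10}$$
has differential $\delta'$ at the identity. It is therefore locally invertible, and this determines the $h_a$.

Let $\Psi_e$ be the common value of the two sides of the first relation. Since $D_aw_a=D_bw_b=0$, we have $\nabla_a\Psi_e=\nabla_b\Psi_e=0$. The operator $[\nabla_a,\nabla_b]-\mu_e\nabla_a-\mu'_e\nabla_b$ has order zero and annihilates the invertible function $\Psi_e$. Hence it vanishes, which is (3).

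Conversely, (3) says that $\nabla_a,\nabla_b$ define a flat connection on each leaf of $D_a,D_b$. Parallel transport from $P_e$ gives $\Psi_e$ with $\nabla_a\Psi_e=\nabla_b\Psi_e=0$ and $\Psi_e|_{P_e}=1$. Solve $\nabla_ah_a=0$ in $H_a$ with $h_a=1$ on $\ker\lambda_a$. Then $D_a(h_a^{-1}\Psi_e)=0$, so $h_a^{-1}\Psi_e=F_{ae}(w_a)$ for some $F_{ae}$. This is (9). ∎

It remains to express the arbitrary functions through initial data. By (4), we may take as initial hyperplane any $S=\ker\nu$ with all $\nu(d_a)\neq0$. Rescale so that $\nu(d_a)=1$ and choose $\lambda_a=\nu$. Every $W_a$ is then identified with $S$.

**Proposition 5.**

(i) *Any smooth data $D_a|_S$, $A_a|_S$ with $D_a(0)=d_a$ extend to a unique smooth solution germ.*

(ii) *For every $R>0$ there is $\varepsilon>0$ with the following property. If smooth data $D_a-d_a$ are supported in the ball of radius $R$ in $S$ and have $C^1$ norm less than $\varepsilon$, they extend to a smooth solution of (2) on all of $V$. If (10) is also a global diffeomorphism, then arbitrary smooth data $A_a|_S$ extend to a global solution of (3).*

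*Proof.* Along $S$ the field $B_e=D_b-D_a$ is tangent to $S$ and is known from the data. Choose a linear form $\sigma_e$ on $S$ with $\sigma_e(d_b-d_a)=1$, and put $P_e=\ker\sigma_e$. For $y\in S$, let $\zeta_e(y)$ be the point where the trajectory of $B_e$ through $y$ meets $P_e$. Define $g_e:S\to G_e$ by
$$(B_e+A_b-A_a)g_e=0,\qquad g_e|_{P_e}=1 .$$
These are the only differential equations that have to be solved. Set
$$f_{ae}(y)=f_{be}(y)=\zeta_e(y)-y\in T_e,\qquad F_{ae}=F_{be}=g_e. \tag{11}$$

*Uniqueness.* Apply the converse parts of Propositions 3 and 4 to any solution with the given data. The restrictions of $z_e$ and $\Psi_e$ to $S$ satisfy the equations that define $\zeta_e$ and $g_e$. On $S$ we also have $w_a=x$ and $h_a=1$. The arbitrary functions are therefore (11), and they determine the solution.

*Existence.* The functions (11) satisfy the conditions at the origin in Propositions 3 and 4. Let $\hat D,\hat A$ be the resulting solution. For $x\in S$, equations (7) and (9) are solved by $\tau_a=0$ and $h_a=1$. Hence $z_e|_S=\zeta_e$ and $\Psi_e|_S=g_e$.

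Both $\hat D_b-\hat D_a$ and $B_e$ are tangent to $S$ and annihilate $\zeta_e$. The differences $\epsilon_a=\hat D_a-D_a\in T_a$ thus satisfy
$$d\zeta_e(\epsilon_b-\epsilon_a)=0\quad\text{for all }e. \tag{12}$$
The linear map in (12) is close to $\delta$, so it is injective and $\hat D=D$ on $S$. The equation for $g_e$ now holds with both $A$ and $\hat A$. This gives $\delta'(\hat A-A)=0$, so $\hat A=A$ on $S$.

*Global solutions.* The field $B_e/\sigma_e(B_e)$ is constant outside the ball and differs from that constant by $O(\varepsilon)$ in $C^1$. Its trajectories are parametrized by $\sigma_e\in\mathbb R$, and they meet the ball only while $\sigma_e$ lies in a fixed bounded interval. So $\zeta_e$ is defined on all of $S$. Gronwall's inequality for the variational equation gives $\sup|df_{ae}|\le C_R\varepsilon$.

Write (7) as
$$\tau=\delta^{-1}\big(f_{ae}(x+\tau_a)-f_{be}(x+\tau_b)\big)_e .$$
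For small $\varepsilon$ the right side is a contraction in $\tau$, uniformly in $x\in V$. Its fixed point is smooth and satisfies $\sup|d\tau|=O(\varepsilon)$. Hence (8) is defined everywhere, $D_a$ stays close to $d_a$, and each $z_e$ is a submersion. The verifications of (2) and of the initial data, through (12), then hold everywhere.

The equation for $g_e$ is one of parallel transport, so it is solvable along whole trajectories. If (10) is a diffeomorphism, (9) is therefore solvable on all of $V$. ∎

Formula (11) uses $\sum_e(\dim T_e+\dim\mathfrak g_e)$ functions of $N-1$ variables. This is exactly the number of unknowns.

## 4. Examples

### 4.1. A cyclic manifold in every dimension

Let $N\ge3$ and take the cycle with vertices $a\in\mathbb Z/N$. Put $L_a=\{x_a=0\}$ and $d_a=\partial_{a+1}$, so that
$$D_a=\partial_{a+1}+\sum_{j\ne a,a+1}u_a^j\,\partial_j .$$
Then (2) consists of $N(N-2)$ equations for as many unknowns.

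On the edge $(a,a+1)$ the components of $\delta\tau$ are $\tau^j_{a+1}-\tau_a^j$ with $j\ne a+1,a+2$, where $\tau^j_j=0$. For fixed $j$ they determine $\tau^j_{j+1},\dots,\tau^j_{j+N-2}$ one after another. So $\delta$ is bijective.

Here $n_a=N-2$, $\dim L_a=N-1$ and $\dim L_e=N$, so Proposition 2 applies. The $D_a$, being near the $d_a$, span $V$ at every point. Hence there are no parameters.

For $N=3$ we have $D_a=\partial_{a+1}+u_a\partial_{a+2}$, and the equations are
$$D_au_{a+1}+u_{a+1}D_{a+1}u_a=0,\qquad a\in\mathbb Z/3. \tag{13}$$
The characteristic determinant is $(1+u_1u_2u_3)\,\xi(D_1)\xi(D_2)\xi(D_3)$.

Where $1+u_1u_2u_3\ne0$, the $D_a$ form a frame. Let $z_a$ be the integral belonging to the edge opposite the vertex $a$. The $z_a$ are coordinates in which $D_a$ is proportional to $\partial/\partial z_a$. Since $D_ax_a=0$, the general solution is
$$x_1=X_1(z_2,z_3),\quad x_2=X_2(z_3,z_1),\quad x_3=X_3(z_1,z_2),\qquad u_a=\frac{\partial X_{a+2}/\partial z_a}{\partial X_{a+1}/\partial z_a}.$$
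The $X_a$ are arbitrary, provided that their Jacobian and the denominators do not vanish.

If $u_3\ne0$, then at a nonzero covector with $\xi(D_1)=\xi(D_2)=0$ the determinant has a double zero, while the symbol has a one-dimensional kernel. So (13) is not strongly hyperbolic, and Proposition 5 is not covered by the standard theory of such systems. Three Frobenius conditions with a different constraint, orthogonality, are classical in the theory of curvilinear coordinates [14].

### 4.2. Chains extending the $UV$ manifold

Take the chain $1,2,\dots,k$ and coordinates $t\in\mathbb R^k$, $y\in\mathbb R^m$, $\bar y\in\mathbb R^{\bar m}$, with $m,\bar m\ge1$. Put
$$D_1=\partial_{t_1}+u\cdot\partial_y,\qquad D_k=\partial_{t_k}+v\cdot\partial_{\bar y},\qquad D_a=\partial_{t_a}+p_a\cdot\partial_y+q_a\cdot\partial_{\bar y}\quad(1<a<k).$$
The brackets have no $t$-components, so (2) becomes $[D_a,D_{a+1}]=0$. On each component, $\delta$ takes the successive differences of a sequence that vanishes at one end, so it is bijective. We have $n_1=\bar m$, $n_k=m$, and $n_a=m+\bar m$ otherwise. Proposition 2 applies.

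For $k=2$ and $m=\bar m=n-1$ this is the $uv$ system of [1]. For $k=3$ it is
$$D_1q=0,\qquad D_1p=D_2u,\qquad D_3p=0,\qquad D_3q=D_2v. \tag{14}$$

For every $k\ge3$, a generic solution has no parameters, however large the dimension. To prove this, consider the solution
$$p_a=q_a=0,\qquad u^j=\frac{t_k^{j+1}}{(j+1)!},\qquad v^j=\frac{t_1^{j+1}}{(j+1)!}.$$
At the origin it satisfies $(\operatorname{ad}D_1)^{j+1}D_k=\partial_{\bar y_j}$ and $(\operatorname{ad}D_k)^{j+1}D_1=\partial_{y_j}$. Together with the $D_a$, these brackets form a basis of $V$.

On the hyperplane $\sum t_a=0$, the coefficient of the normal derivatives in the system is the constant matrix $\delta$. All derivatives of a solution at the origin are therefore polynomials in the jets of its Cauchy data. The determinant of the above $N$ vectors is such a polynomial, and the example shows that it is not zero. Outside its zero set, a function annihilated by all $D_a$ is locally constant.

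### 4.3. Multidimensional Toda systems

Let $\mathfrak g=\bigoplus_j\mathfrak g_j$ be a graded Lie algebra. On a chain of length $k$ put
$$\mathfrak h_1=\mathfrak g_{\le0},\qquad \mathfrak h_k=\mathfrak g_{>0},\qquad \mathfrak h_a=\mathfrak g\quad(1<a<k),\qquad \mathfrak g_e=\mathfrak g .$$
Since $\mathfrak g=\mathfrak h_1\oplus\mathfrak h_k$, the map $\delta'$ is bijective. Multiplying the relations (9) along the chain gives the general solution in the form
$$K=F_1F_2\cdots F_k=h_1^{-1}h_k,\qquad D_aF_a=0, \tag{15}$$
$$A_a=-(D_a\Psi_a)\Psi_a^{-1},\qquad \Psi_a=h_1F_1\cdots F_a .$$
Thus (1) is replaced by a product of $k$ factors, each constant along one operator. The elements $h_1^{-1}=K_-K_0$ and $h_k=K_+$ come from the Gauss decomposition $K=K_-K_0K_+$.

Now take $k=N$ and place this chain on the cycle of Section 4.1, with the zero algebra on the closing edge. The resulting system has no parameters and does not split. **This completes the proof of the theorem.**

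Any other pair of complementary subalgebras may be used at the ends. For the Iwasawa decomposition of a real semisimple algebra, (10) is a global diffeomorphism. Proposition 5(ii) then gives global solutions with no smallness condition on $A$.

To obtain the usual Toda form, use the commuting operators of Section 4.2. Fix $J\in\mathfrak g_{-1}$ and require
$$A_2\in\mathfrak g_{\le1},\qquad A_{k-1}\in J+\mathfrak g_{\ge0}. \tag{16}$$
The components of degree greater than $1$ in the first edge equation, and those of negative degree in the last, then hold identically. In each degree there remains a chain with one prescribed end, so the reduced system is still determined.

We have $\nabla_2(h_1F_1)=0$ and $\nabla_{k-1}(h_kF_k^{-1})=0$. Hence (16) is equivalent to
$$(D_2F_1)F_1^{-1}\in\mathfrak g_{\le1},\qquad F_k^{-1}D_{k-1}F_k\in J+\mathfrak g_{\ge0}.$$
Absorbing Gauss factors into $h_1$ and $h_k$, we may assume that $F_1\in G_{>0}$ and $F_k=F_-F_0\in G_{<0}G_0$. The conditions become
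$$(D_2F_1)F_1^{-1}=-\varphi,\qquad F_-^{-1}D_{k-1}F_-=F_0JF_0^{-1}, \tag{17}$$
where $\varphi(w_1)\in\mathfrak g_1$ and $F_0(w_k)\in G_0$ are arbitrary. By commutativity, $D_2$ descends to $W_1$ and $D_{k-1}$ to $W_k$. So (17) consists of ordinary differential equations in nilpotent groups, which are solved by quadratures as in [2]. The degree-one part of $A_2$ is $K_0^{-1}\varphi K_0$.

For the principal grading of a split semisimple algebra, take $J=\sum X_i^-$ and write that part as $\sum\rho_iX_i^+$. Then
$$\rho_i=\varphi_i\prod_j\langle j|F_1F_2\cdots F_k|j\rangle^{-C_{ij}} .$$
Here $X_i^\pm$ are Chevalley generators, $C_{ij}=\alpha_i(\alpha_j^\vee)$, and $|j\rangle$ is the highest vector of the $j$th fundamental representation. For $k=2$, equation (3) reduces to $D_1D_2\log\rho_i=\sum_jC_{ij}\rho_j$, the Toda system on the $UV$ manifold.

### 4.4. A Liouville system with three operators

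Take $\mathfrak g=\mathfrak{sl}_2$ and $k=3$, and write
$$A_1=\begin{pmatrix}\alpha&0\\ \beta&-\alpha\end{pmatrix},\qquad A_2=\begin{pmatrix}r&e^{2\phi}\\1&-r\end{pmatrix},\qquad A_3=\begin{pmatrix}0&\gamma\\0&0\end{pmatrix}.$$
Put $\bar r=r+D_2\phi$. Three of the equations (3) give $\alpha=-D_1\phi$, $\beta=e^{-2\phi}D_1\bar r$ and $\gamma=-D_3r$. What remains is
$$D_3\big(D_2r+r^2+e^{2\phi}\big)=0,\qquad D_1\big(D_2\bar r-\bar r^2-e^{2\phi}\big)=0,\qquad D_2\phi=\bar r-r, \tag{18}$$
with the operators subject to (14).

Let $\theta$ be the first row of $F_1$ divided by $\sqrt{\varphi_1}$, let $M=F_2$, and let $\bar\theta$ be the first column of $F_3$. Formulas (15) and (17) give the general solution
$$e^{-\phi}=\theta M\bar\theta,\qquad r=e^{\phi}\,\theta M D_2\bar\theta,\qquad \bar r=-e^{\phi}(D_2\theta)M\bar\theta .$$
The functions $\theta(w_1)$, $M(w_2)\in SL_2$ and $\bar\theta(w_3)$ are subject only to $\theta M\bar\theta>0$ and to the Wronskian normalizations $\theta\wedge D_2\theta=-1$ and $\bar\theta\wedge D_2\bar\theta=1$.

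## 5. Outlook

The closed-form solutions of [1] do not depend on a foliation of the whole system by surfaces. It is enough to have one such foliation for each edge, together with the linear condition that $\delta$ and $\delta'$ be bijective. That condition is the same as determinacy.

The results have definite limits. The characteristic varieties (4) are unions of hyperplanes, so equations with an irreducible light cone are not covered. Proposition 2 concerns invertible substitutions that keep the independent variables. Large data may produce singularities where (7) or (9) ceases to be solvable.

Two questions remain open. One is to classify the configurations of subspaces and Lie algebras for which $\delta$ and $\delta'$ are bijective. The other is whether every determined system integrable by Darboux's method in more than two variables arises from a similar gluing, in the way that the systems of [7] arise from a single diagonal group action.
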